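\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ty}{\mathsf t}
\renewcommand{\epsilon}{\varepsilon}

\title{The Sharp Threshold for Random Kikuchi Graphs\\ to be Approximately Johnson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
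We determine the density, including its leading constant, at which the level-$\ell$ Kikuchi graph of a random $2r$-uniform hypergraph becomes a $(1\pm\epsilon)$ spectral approximation of the Johnson graph. The result holds for all $r\le \ell\le n/2$ and closes the logarithmic gap left by Kothari. The critical number of hyperedges has order $\epsilon^{-2}\big(n(n/\ell)^{r-1}\log(n/\ell)+n\log n\big)$. We derive this from an asymptotic formula for the extreme relative eigenvalues of Kikuchi Laplacians with bounded i.i.d.\ weights, which shows that atypical degrees are the only obstruction. As applications, we find the sharp thresholds for connectivity of the Kikuchi graph and for exactness of the Kikuchi semidefinite relaxation of planted noisy $2r$-XOR.
\end{abstract}

\section{Introduction}

Fix $r\ge1$, put $k=2r$, and let $r\le\ell\le n/2$. Call a $k$-set $C\subseteq[n]$ \emph{active} at an $\ell$-set $S$ if $|C\cap S|=r$. Let $K_C$ be the adjacency matrix of the matching on $\binom{[n]}{\ell}$ that joins $S$ to $S\triangle C$ whenever $C$ is active at $S$, and let $L_C$ be its Laplacian. The level-$\ell$ \emph{Kikuchi graph}~\cite{WEM,Has} of a $k$-uniform hypergraph $H$ is $K_H=\sum_{C\in H}K_C$, with Laplacian $L_H=\sum_{C\in H}L_C$. The complete hypergraph gives the \emph{Johnson graph}, whose Laplacian we call $L$.

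Let $H$ be random with \emph{density} $p$, meaning that it contains each $k$-set independently with probability $p$. Kothari~\cite{Kot} proved that
\begin{equation}\label{eq:approx}
(1-\epsilon)\,pL\preceq L_H\preceq(1+\epsilon)\,pL
\end{equation}
holds with probability $0.99$ once $p\binom nk\gtrsim\epsilon^{-2}n(n/\ell)^{r-1}\log n$. He also showed that order $n(n/\ell)^{r-1}$ hyperedges are necessary for constant $\epsilon$ and $\ell<n/100$. We locate the threshold exactly. Define
\[
N=\binom n\ell,\qquad d=\binom\ell r\binom{n-\ell}r,\qquad \Delta=\binom{n-1}{k-1},\qquad
\rho=\max\Big\{\frac{\log N}{d},\ \frac{\log n}{\Delta}\Big\}.
\]
Here $d$ is the degree of the Johnson graph and $\Delta$ is the degree of the complete hypergraph. Let $h(x)=(1+x)\log(1+x)-x$. We write \emph{whp} for ``with probability $1-o(1)$ as $n\to\infty$''.

\begin{theorem}[Sharp Threshold for Kikuchi Sparsification]\label{thm:main}
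Fix $r\ge1$ and $0<\gamma<1$. Let $r\le\ell\le n/2$, $0<\epsilon<1$ and $0<p\le1$ depend arbitrarily on $n$, and let $H$ be a random $2r$-uniform hypergraph with density $p$.
\begin{enumerate}
\item[(a)] If $p\ge(1+\gamma)\rho/h(\epsilon)$, then \eqref{eq:approx} holds whp.
\item[(b)] If $p\le(1-\gamma)\rho/h(\epsilon)$ and $p=o(1)$, then \eqref{eq:approx} fails whp.
\item[(c)] If $p\le(1-\gamma)\rho$, then $K_H$ is disconnected whp. If $p\ge(1+\gamma)\rho$, then whp $L_H\succeq c_\gamma\,pL$ for a constant $c_\gamma>0$, so $K_H$ is connected.
\end{enumerate}
\end{theorem}

The condition $p=o(1)$ in (b) is there only because $h$ is the Poisson rate function. Our general result covers dense hypergraphs and signed weights as well.

\begin{theorem}[The Top Relative Eigenvalue]\label{thm:eig}
Fix $r\ge 1$ and let $r\le\ell\le n/2$. Let $\xi_C$, $C\in\binom{[n]}k$, be i.i.d.\ with $\E\xi_C=0$ and $|\xi_C|\le1$, where the law may depend on $n$. Put
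\[
A=\sum_C\xi_CL_C,\qquad \psi(\theta)=\log\E e^{\theta\xi_C},\qquad
\tau=\inf_{\theta>0}\frac{\rho+\psi(\theta)}{\theta},\qquad \sigma^2=\max\{\E\xi_C^2,\rho\}.
\]
Then whp
\[
\max_{f\ \mathrm{nonconstant}}\ \frac{f^\top Af}{f^\top Lf}=\tau+o(\sigma\sqrt\rho).
\]
\end{theorem}

\paragraph{The size of the threshold:}
Since $h(\epsilon)\asymp\epsilon^2$, the critical number of hyperedges has order
\[
\epsilon^{-2}\Big(n(n/\ell)^{r-1}\log(n/\ell)+n\log n\Big).
\]
So the factor $\log n$ in~\cite{Kot} is necessary when $r=1$, when $\ell\le n^{1-\Omega(1)}$, and when $\ell=\Omega(n)$. It is not necessary when $r\ge2$ and $n^{1-o(1)}\le\ell\le o(n)$. For example, at $\ell=n/\log n$ the correct factor is $\log\log n$.

\paragraph{Degrees are the only obstruction:}
If $f$ is the indicator of one vertex $S$ of the Kikuchi graph, the ratio in Theorem~\ref{thm:eig} is the average of $\xi_C$ over the $d$ sets active at $S$. If $f(S)=\1[v\in S]$, it is the average over the $\Delta$ sets containing $v$. These two families account for the two terms of $\rho$, and we show that one of these functions is asymptotically extremal. For $r=\ell=1$ this is Bandeira's principle~\cite{Ban} that the top eigenvalue of a random Laplacian is essentially its largest diagonal entry.

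\paragraph{Comparison with norm bounds:}
Kothari and Xu~\cite{KX} proved sharp norm bounds for dense Kikuchi matrices. Schmidhuber and Hastings~\cite{SH} did so for degree-normalized sparse ones when $\ell\log n\le n^{1-\Omega(1)}$, and pointed out that high-degree rows obstruct the unnormalized matrix at small levels. These are additive estimates. They do not give \eqref{eq:approx}, because the nonzero eigenvalues of $L$ range over a factor of order $\ell$.

\begin{remark}[Arbitrary hypergraphs]
For $r=1$, every graph has a Kikuchi sparsifier with $\tilde O(n/\epsilon^2)$ edges~\cite{BBKP}. The literal analog with $\tilde O_\epsilon(n(n/\ell)^{r-1})$ hyperedges is false for $r\ge2$. Take disjoint $Z,Y,W\subseteq[n]$ of sizes $r$, $\lfloor n/2\rfloor$, $\ell-r$, and let $H=\{Z\cup R:R\in\binom Yr\}$. The only hyperedge active at $W\cup R$ is $Z\cup R$, so a reweighted subhypergraph that approximates $L_H$ must keep all $\Omega(n^r)$ hyperedges. This does not rule out versions that first decompose $H$ and adapt the Kikuchi graph to each piece, and we do not address those.
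\end{remark}

\subsection{Application to Planted $2r$-XOR}

Let $H$ have density $p$, let $x^*\in\{\pm1\}^n$, and write $x^*_C=\prod_{v\in C}x^*_v$. For each $C\in H$ we observe an independent sign $b_C$ that equals $x^*_C$ with probability $1/2+\eta$. The relaxation studied in~\cite{Kot} is
\begin{equation}\label{eq:sdp}
\max\Big\{\sum_{C\in H}b_C\Tr(K_CX)\ :\ X\succeq0,\ \diag(X)=\1\Big\}.
\end{equation}
Call it \emph{exact} if its unique optimum is $X(S,T)=x^*_Sx^*_T$.

\begin{corollary}[Sharp Threshold for Exactness]\label{cor:xor}
Fix $r\ge1$ and $0<\gamma<1$. Let $r\le\ell\le n/2$, $0<\eta\le1/2$ and $p$ depend on $n$, and put $J=1-\sqrt{1-4\eta^2}$. Then whp \eqref{eq:sdp} is exact if $pJ\ge(1+\gamma)\rho$, and whp it is not exact if $pJ\le(1-\gamma)\rho$.
\end{corollary}

Since $J\asymp\eta^2$, this also removes a factor $1/(1/2-\eta)$ from the bound in~\cite{Kot}. The positive half carries over to the degree-$2\ell$ sum-of-squares relaxation, which has more constraints. For $r=\ell=1$ we recover the threshold of~\cite{Ban,HWX}. When $\rho=\log n/\Delta$ and $\eta$ is fixed, the threshold equals the information-theoretic one of~\cite{ALS}; for $r\ge2$ this happens once $\ell/n\gg(\log\log n/\log n)^{1/(r-1)}$. At smaller levels the negative half concerns only the program \eqref{eq:sdp}, and other algorithms can need fewer constraints~\cite{Mao,SH}.

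\subsection{Proof Idea}

As in~\cite{Kot}, we split functions along the Johnson eigenspaces $E_0,\dots,E_\ell$ and use that $A$ couples only nearby eigenspaces. Matrix Bernstein on each block loses a constant factor for large $i$, and can lose an unbounded factor for small $i$. We replace it with two arguments.

\paragraph{Large $i$:}
Let $\ell=o(n)$. A walk count shows that the off-diagonal part of $A$ is negligible. On the diagonal, consider the sets $S$ with $A(S,S)$ noticeably above $\tau d\,i/\ell$. We show that they form an $e^{-\omega(\ell)}$ fraction of the supersets of \emph{every} $i$-set. A polynomial of degree $i$ has almost no mass on such a family. Since $L$ is essentially at least $d\,i/\ell$ on $E_i$, we get $A\preceq\tau L$ up to a small additive error.

\paragraph{Small $i$:}
For $i=o(\ell)$ that error is too large. Here we write $A$ exactly in terms of the harmonic coefficients of a function. The result is a sum of $O(1)$ random matrices on sets of size about $i$. One of them records the vertex degrees of the weighted hypergraph, and we show that all the others are of lower order.

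Section~\ref{sec:app} derives the thresholds, Section~\ref{sec:johnson} contains the algebra, and Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:eig}.

\section{Preliminaries}

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $r$ and on other fixed parameters. Matrix norms are spectral. A bound $o(y)$ that holds whp means a bound $\delta_ny$ for a deterministic sequence $\delta_n\to0$. To prove that something holds whp, it suffices to do so along a further subsequence of any subsequence. So we may assume that $\ell$ is bounded or tends to infinity, that $\ell=o(n)$ or $\ell=\Omega(n)$, and that the same term always attains the maximum in $\rho$.

Put $q=\ell/n$, $u=\sigma\sqrt\rho$ and $\theta_0=\sqrt\rho/\sigma$. Then
\[
\rho=o(1),\qquad \rho\le u\le\sigma^2,\qquad \theta_0\le1,\qquad \theta_0u=\rho,\qquad d/\ell\asymp\Delta q^{r-1}.
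\]
From $\rho d\ge\log N\ge\ell\log(1/q)$ and $\rho\Delta\ge\log n$ we get
\begin{equation}\label{eq:Lambda}
\Lambda:=\rho d/\ell\ \gtrsim\ \log(1/q)+q^{r-1}\log n\ \longrightarrow\ \infty .
\end{equation}
The function $\psi$ is convex, $\psi(0)=0$, and $0\le\psi(\theta)\le\sigma^2(e^\theta-1-\theta)$ for $\theta\ge0$. In particular $\psi(\theta)\le\sigma^2\theta^2$ on $[0,1]$.

\begin{lemma}\label{lem:theta}
Let $\varphi(\theta)=(\rho+\psi(\theta))/\theta$, fix $0<\gamma<1$, and let $\theta$ minimize $\varphi$ on $(0,\theta_0/\gamma]$. Then $0\le\tau\le\varphi(\theta)\le2u$, and
\[
\theta\ge\theta_0/2,\qquad \varphi(\theta)\le\tau+\gamma u,\qquad
\theta\psi'(\theta)-\psi(\theta)\le\rho,\qquad \psi'(\theta)\ge\tau-\gamma u.
\]
\end{lemma}
\begin{proof}
We have $\varphi(\theta_0)\le2u$, while $\varphi(x)\ge\rho/x>2u$ for $x<\theta_0/2$. Put $\theta_1=\theta_0/\gamma$. For $x\ge\theta_1$, convexity gives $\varphi(x)\ge\psi(\theta_1)/\theta_1=\varphi(\theta_1)-\gamma u$. Hence $\varphi(\theta)\le\tau+\gamma u$. The third inequality says that $\varphi'(\theta)\le0$. If $\varphi'(\theta)=0$, then $\psi'(\theta)=\varphi(\theta)\ge\tau$. Otherwise $\theta=\theta_1$ and $\psi'(\theta)\ge\psi(\theta_1)/\theta_1\ge\tau-\gamma u$.
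\end{proof}

\begin{fact}[Matrix Bennett, see {\cite[Section 6]{Tro}}]\label{fact:bennett}
Let $X_\alpha$ be independent centered $N_1\times N_2$ matrices with $\|X_\alpha\|\le R$. Suppose that $\sum\E X_\alpha X_\alpha^\top$ and $\sum\E X_\alpha^\top X_\alpha$ have norm at most $v$. Then for all $z,\theta>0$,
\[
\Pr\Big[\big\|\textstyle\sum X_\alpha\big\|\ge z\Big]\le(N_1+N_2)\exp\big(-\theta z+v\theta^2e^{\theta R}\big).
\]
\end{fact}

\begin{fact}[Talagrand's inequalities]\label{fact:tal}
(i) {\rm\cite[Theorems 1.1 and 1.2]{KR}} Let $Y$ be the maximum of finitely many subsums of independent centered variables in $[-1,1]$. If each subsum has variance at most $v_0$ and $v=v_0+2\E Y$, then $\Pr[|Y-\E Y|\ge z]\le2\exp(-z^2/(2v+3z))$.

(ii) {\rm\cite[Theorem 7.7.1]{AS}} Let $Y$ be a function of independent coordinates that changes by at most $1$ when one coordinate changes. Suppose that whenever $Y\ge b$, some $b$ coordinates certify this. Then $\Pr[Y\le b-z]\,\Pr[Y\ge b]\le e^{-z^2/(4b)}$.
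\end{fact}

\section{Thresholds from the Eigenvalue Formula}\label{sec:app}

In this section we assume Theorem~\ref{thm:eig} and the first half of Theorem~\ref{thm:main}(c), which is Proposition~\ref{prop:disc} below. The reduction from exactness to positivity of a signed Laplacian is the one used in~\cite{Ban,GHKM,Kot}.

\begin{proof}[Proof of Corollary~\ref{cor:xor}]
If $p\le(1-\gamma/2)\rho$, then $K_H$ is disconnected whp. Flipping the planted signs on one component preserves the objective, so \eqref{eq:sdp} is not exact. Assume from now on that $p>(1-\gamma/2)\rho$.

Put $w_C=b_Cx^*_C$ for $C\in H$ and $w_C=0$ otherwise, and let $L_w=\sum w_CL_C$. Conjugate $X$ by the signs $x^*_S$. The planted solution becomes $\1\1^\top$, and the objective becomes a constant minus $\Tr(L_wX)$. Let $\mu$ be the minimum of $f^\top L_wf/f^\top Lf$ over nonconstant $f$. If $\mu>0$, then $\Tr(L_wX)>0$ for every feasible $X\ne\1\1^\top$, so the program is exact. If $\mu<0$ is attained at $f$, then $X(S,T)=\cos(t(f(S)-f(T)))$ is feasible and beats $\1\1^\top$ for small $t>0$.

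Apply Theorem~\ref{thm:eig} to $\xi_C=(\E w_C-w_C)/2$, for which $\sigma^2\le2p$. Whp
\[
\mu=-\inf_{\theta>0}\frac{\rho+\chi(\theta)}\theta+o(\sqrt{p\rho}),\qquad
\chi(\theta)=\log\E e^{-\theta w_C}=\log(1-pG(\theta)),
\]
where $G(\theta)=1-\cosh\theta+2\eta\sinh\theta=\sinh\theta\,(2\eta-\tanh(\theta/2))$. Note that $\sup G=J\ge2\eta^2$.

Suppose $pJ\ge(1+\gamma)\rho$. Choose $\theta$ with $\tanh\theta=\min\{2\eta,1-\delta\}$, where $\delta=\delta(\gamma)$ is small enough that $G(\theta)\ge J/(1+\gamma/2)$. Then $\theta\lesssim\sqrt J$ and $-\rho-\chi(\theta)\ge pG(\theta)-\rho\gtrsim pJ$. Since $\sqrt{p\rho}\le p\sqrt J$, whp
\begin{equation}\label{eq:mu}
\mu\ge c_\gamma\,p\sqrt J>0.
\end{equation}

Suppose $pJ\le(1-\gamma)\rho$, and put $s=\sqrt{\rho/p}\le\sqrt2$. Then $J\le\min\{s^2,1-\gamma/2\}$, so $2\eta\le\min\{\sqrt2s,1-c\}$ for some $c=c(\gamma)>0$. Let $\theta_1$ be a constant multiple of $s$, large enough that $\tanh(\theta_1/2)\ge\min\{2s,1-c/2\}$. Then $-G(\theta_1)\gtrsim s^2$, so $\chi(\theta_1)\gtrsim\rho$. By convexity, $\chi(\theta)/\theta\gtrsim\sqrt{p\rho}$ for all $\theta\ge\theta_1$. For $\theta\le\theta_1$ we have $\rho+\chi(\theta)\ge\rho+\log(1-pJ)\ge\gamma\rho/2$. The infimum is therefore $\gtrsim\sqrt{p\rho}$, and $\mu<0$ whp.
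\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second half of (c) is \eqref{eq:mu} with $\eta=1/2$. If $p\le\rho/2$, then (a) is vacuous and (b) follows from (c). So let $p>\rho/2$, and define $\epsilon_*>0$ by $h(\epsilon_*)=\rho/p$. Since $h$ is the Legendre transform of $e^\theta-1-\theta$,
\[
\inf_{\theta>0}\frac{\rho+p(e^\theta-1-\theta)}\theta=p\epsilon_* .
\]
Take $\xi_C=\pm(\1[C\in H]-p)$, so that $A=\pm(L_H-pL)$. As $h(x)\le x^2/2$, we have $u\le\sqrt{2p\rho}\le p\epsilon_*$. For either sign $\psi(\theta)\le p(e^\theta-1-\theta)$, so $\tau\le p\epsilon_*$. Hence \eqref{eq:approx} holds whp with error $(1+o(1))\epsilon_*$.

If $p=o(1)$ and the sign is positive, then $\psi(\theta)=(1-o(1))p(e^\theta-1-\theta)$ uniformly for bounded $\theta$. Lemma~\ref{lem:theta}, with its parameter taken arbitrarily small, gives $\tau\ge(1-o(1))p\epsilon_*$. So the error is also at least $(1-o(1))\epsilon_*$ whp.

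Finally, $h(x)/x^2$ is decreasing. Thus $\epsilon^2\ge(1+\gamma)\epsilon_*^2$ in case (a), and $\epsilon^2\le(1-\gamma)\epsilon_*^2$ in case (b).
\end{proof}

\section{Johnson Eigenspaces and the Local Form of $L_C$}\label{sec:johnson}

Let $a$ be a function on $i$-sets, where $i\le\ell$. For $|S|=\ell$ and $|T|=t\le i$, define
\[
a^\uparrow(S)=\sum_{U\subseteq S}a(U),\qquad a^{(t)}(T)=\sum_{U\supseteq T}a(U).
\]
The functions $a^\uparrow$ form the space $F_i$ of polynomials of degree at most $i$. Let $E_i=F_i\cap F_{i-1}^\perp$ (with $F_{-1}=0$), let $\Pi_i$ be the orthogonal projection onto $E_i$, and put $\Pi_{>i}=\sum_{j>i}\Pi_j$. We use two facts from~\cite[Section 4]{Kot}. The first is the classical Eberlein formula, and the second is Kothari's band locality.

\begin{fact}\label{fact:johnson}
(i) $L=\sum_i\lambda_i\Pi_i$, where $\lambda_i=d-\sum_{j=0}^r(-1)^j\binom ij\binom{\ell-i}{r-j}\binom{n-\ell-i}{r-j}$.

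(ii) $\Pi_iL_C\Pi_j=0$ whenever $|i-j|>k$.
\end{fact}

\begin{lemma}[Eigenvalues]\label{lem:eigs}
For all $i\le\ell$ we have $\lambda_i\ge(1-O(1/n))\,d\,i/\ell$. If $1\le i=o(\ell)$, then $\lambda_i=(1+o(1))\,d\,ri/(\ell(1-q))$.
\end{lemma}
\begin{proof}
The numbers $\nu_j=\binom ij\binom{\ell-i}{r-j}/\binom\ell r$ sum to $1$, and $\binom{n-\ell-i}{r-j}/\binom{n-\ell}r=O(1/n)$ for $j\ge1$. So
\[
\frac{\lambda_i}d=(1-\nu_0)(1+O(1/n))+\nu_0\Big(1-\tbinom{n-\ell-i}r\big/\tbinom{n-\ell}r\Big).
\]
We always have $1-\nu_0\ge i/\ell$. For $i=o(\ell)$, the two terms are asymptotic to $ri/\ell$ and $ri/(n-\ell)$.
\end{proof}

\begin{lemma}\label{lem:inner}
If $a$ and $a'$ are functions on $i$-sets and $j$-sets, with $i,j\le\ell\le n/2$, then
\[
\langle a^\uparrow,a'^\uparrow\rangle=\sum_{t=0}^{\min(i,j)}\binom{n-i-j}{\ell-i-j+t}\langle a^{(t)},a'^{(t)}\rangle .
\]
\end{lemma}
\begin{proof}
If $|U\cap U'|=w$, the coefficient of $a(U)a'(U')$ on the left is $\binom{n-i-j+w}{n-\ell}$. On the right it is $\sum_t\binom wt\binom{n-i-j}{n-\ell-t}$. These agree by Vandermonde's identity.
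\end{proof}

Put $Z_i=\binom{n-2i}{\ell-i}$. The lemma gives $\|a^\uparrow\|^2\ge Z_i\|a\|^2$ for every $a$. Call $a$ \emph{harmonic} if $a^{(i-1)}=0$, in which case $a^{(t)}=0$ for all $t<i$. For harmonic $a$ the lemma gives $a^\uparrow\perp F_{i-1}$ and $\|a^\uparrow\|^2=Z_i\|a\|^2$. Counting dimensions, $a\mapsto a^\uparrow/\sqrt{Z_i}$ is an isometry from the harmonic functions onto $E_i$. This description of $E_i$ is standard~\cite{Fil}.

\begin{lemma}[Low Degrees Avoid Sparse Families]\label{lem:sparse}
Let $\ell\le n/4$. Suppose that for every $i$-set $U$, the family $\cB\subseteq\binom{[n]}\ell$ contains at most a $\pi$ fraction of the $\ell$-sets containing $U$, where $\pi\le4^{-\ell}$. Then $\diag(\1_\cB)\preceq\Pi_{>i}+3\cdot2^\ell\sqrt\pi\,I$.
\end{lemma}
\begin{proof}
For $f=a^\uparrow\in F_i$, Cauchy--Schwarz gives $f(S)^2\le2^\ell\sum_{U\subseteq S}a(U)^2$. Also $\binom{n-i}{\ell-i}\le2^\ell Z_i$ because $\ell\le n/4$. Therefore
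\[
\|\1_\cB f\|^2\le2^\ell\pi\tbinom{n-i}{\ell-i}\|a\|^2\le4^\ell\pi\|f\|^2 .
\]
For arbitrary $f$ it follows that $\|\1_\cB f\|\le\|\Pi_{>i}f\|+2^\ell\sqrt\pi\|f\|$. Now square both sides.
\end{proof}

\subsection{The Action of $L_C$ on Harmonic Coefficients}

Given $i$ and $j$, a \emph{type} is a triple $\ty=(b,b',c)$ with $1\le b,b'\le k$, $0\le c\le\min(b,b')$ and $b-b'=i-j$. Let $T^\ty_C$ be the $0/1$ matrix whose rows are the $i$-sets $U$ and whose columns are the $j$-sets $U'$, with a $1$ exactly when
\[
U\setminus C=U'\setminus C,\qquad|U\cap C|=b,\qquad|U'\cap C|=b',\qquad|U\cap U'\cap C|=c.
\]
Put $\beta_b=q^{\max(r-b,0)/2}$.

\begin{lemma}[Local Expansion]\label{lem:local}
Let $1\le i,j=o(\ell)$ and $|i-j|\le k$. There are numbers $\kappa_\ty$, independent of $C$, such that for all harmonic $a$ on $i$-sets and $a'$ on $j$-sets,
\[
\frac{(a^\uparrow)^\top L_C\,a'^\uparrow}{\sqrt{Z_iZ_j}}=\sum_\ty\kappa_\ty\,a^\top T_C^\ty a' .
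\]
Moreover $|\kappa_{(b,b',c)}|\lesssim\beta_b\beta_{b'}$, and if $i=j$ then $i\Delta\,\kappa_{(1,1,1)}=(1+o(1))\lambda_i$.
\end{lemma}
\begin{proof}
For $P\subseteq C$, define $a_P(U)=a(P\cup U)$ on the $(i-|P|)$-subsets of $[n]\setminus C$, with $a_P=0$ if $|P|>i$. Let $a_P^\uparrow$ be its lift to the $(\ell-r)$-subsets $W$ of $[n]\setminus C$. For $R\in\binom Cr$ we have $a^\uparrow(R\cup W)=\sum_{P\subseteq R}a_P^\uparrow(W)$. The edges of $K_C$ join $R\cup W$ to $(C\setminus R)\cup W$, so
\[
(a^\uparrow)^\top L_C\,a'^\uparrow=\sum_{P,Q\subseteq C}\zeta(P,Q)\langle a_P^\uparrow,(a'_Q)^\uparrow\rangle,\qquad
\zeta(P,Q)=\frac12\sum_{R\in\binom Cr}s_R(P)s_R(Q),
\]
where $s_R(P)=\1[P\subseteq R]-\1[P\subseteq C\setminus R]$. Note that $\zeta(P,Q)=0$ unless $1\le|P|,|Q|\le r$.

Harmonicity gives $a_P^{(i-|P|-1)}=-\sum_{v\in C\setminus P}a_{P\cup\{v\}}$. Iterating, we obtain
\[
a_P^{(t)}=\sum_{P\subseteq B\subseteq C,\ |B|=i-t}(-1)^{|B\setminus P|}a_B .
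\]
Apply Lemma~\ref{lem:inner} on the ground set $[n]\setminus C$ at level $\ell-r$, and substitute this formula. The left side of the claimed identity becomes a combination of the $\langle a_B,a'_{B'}\rangle$, where $b=|B|$ and $b'=|B'|$ satisfy $i-b=j-b'=t$. The coefficient of such a term is
\[
\frac1{\sqrt{Z_iZ_j}}\sum_{P\subseteq B,\ Q\subseteq B'}(-1)^{|B\setminus P|+|B'\setminus Q|}\zeta(P,Q)
\binom{n-k-i-j+|P|+|Q|}{\ell-i+|P|+|Q|-r-b'} .
\]
It vanishes if $B$ or $B'$ is empty. By symmetry it depends only on $\ty=(b,b',|B\cap B'|)$, and we call it $\kappa_\ty$. This proves the identity.

For bounded integers $x,y$ we have $\binom{n-2i+x}{\ell-i+y}=(1+o(1))q^{-y}(1-q)^{y-x}Z_i$. In particular $Z_j\asymp q^{b'-b}Z_i$. So the $(P,Q)$ term of $\kappa_\ty$ is
\[
O\big(q^{(r+b-2|P|)/2}\,q^{(r+b'-2|Q|)/2}\big).
\]
This is $O(\beta_b\beta_{b'})$, because $|P|\le\min(r,b)$ and $|Q|\le\min(r,b')$. For $\ty=(1,1,1)$ there is a single term, and it equals $(1+o(1))\frac12\binom kr(q(1-q))^{r-1}$. By Lemma~\ref{lem:eigs}, both $i\Delta\kappa_{(1,1,1)}$ and $\lambda_i$ are asymptotic to $ri\,(q(1-q))^{r-1}n^{k-1}/r!^2$.
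\end{proof}

\section{Degrees Control the Spectrum}\label{sec:upper}

The upper bound in Theorem~\ref{thm:eig} follows from an additive estimate on the whole space and a relative estimate on the low eigenspaces.

\begin{proposition}\label{prop:high}
Whp $A\preceq\tau L+o(ud)\,I$.
\end{proposition}

\begin{proposition}\label{prop:low}
Let $i_1=o(\ell)$. Whp, uniformly over $1\le i,j\le i_1$, we have $\Pi_iA\Pi_i\preceq(\tau+o(u))\lambda_i\Pi_i$, and $\|\Pi_iA\Pi_j\|=o(u\lambda_i)$ whenever $0<|i-j|\le k$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:eig}]
Both $A$ and $L$ kill constants, so let $f\perp\1$. Write the error in Proposition~\ref{prop:high} as $\delta_nud$, with $\delta_n>0$. If $\ell$ is bounded, then $d\|f\|^2\lesssim f^\top Lf$ by Lemma~\ref{lem:eigs}, and we are done.

Otherwise put $i_0=\lceil\sqrt{\delta_n}\,\ell\rceil$, $f_i=\Pi_if$ and $g=\Pi_{>i_0}f$. By band locality,
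\[
f^\top Af=g^\top Ag+\sum_{i\le i_0}f_i^\top Af_i+2\sum_{i\le i_0}\ \sum_{i<j\le i+k}f_i^\top Af_j .
\]
Lemma~\ref{lem:eigs} gives $g^\top Lg\gtrsim\sqrt{\delta_n}\,d\|g\|^2$, so $g^\top Ag\le(\tau+o(u))g^\top Lg$. Apply Proposition~\ref{prop:low} with $i_1=i_0+k$. The second term is at most $(\tau+o(u))\sum_{i\le i_0}\lambda_i\|f_i\|^2$. In the third term $\lambda_i\asymp\lambda_j$, so each summand is $o(u)(\lambda_i\|f_i\|^2+\lambda_j\|f_j\|^2)$, and each index occurs at most $2k$ times. Altogether $f^\top Af\le(\tau+o(u))f^\top Lf$.
\end{proof}

\subsection{The Additive Estimate}

For the off-diagonal part of $A$ we need to beat matrix Bernstein by some unbounded factor, for every $\ell=o(n)$. The walk counts here and in Lemma~\ref{lem:mixed} distinguish new hyperedges from old ones and charge for revisited elements, as in~\cite{KX,SH}.

\begin{lemma}\label{lem:offdiag}
Let $\ell=o(n)$. Let $(\xi_\alpha)$ be independent and centered, with $|\xi_\alpha|\le1$ and $\E\xi_\alpha^2\le\sigma^2$. Assign a $2r$-set $C_\alpha$ to each label $\alpha$, using no set more than $m$ times. If $v:=m\sigma^2d\ge\log N$, then whp $M=\sum_\alpha\xi_\alpha K_{C_\alpha}$ has norm $o(\sqrt{v\log N})$.
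\end{lemma}
\begin{proof}
Let $t=\lceil\log N\rceil$, so that $\ell=o(t)$, $t=o(n)$ and $t\le2v$. Consider the labeled closed walks $S_0,\dots,S_{2t}=S_0$ in which no label is used exactly once. Such a walk has $s\le t$ distinct labels, and we give it weight $\sigma^{2s}$. Then $\E\Tr M^{2t}$ is at most the total weight.

Fix $0<\delta<1$. A step is \emph{new} if its label has not been used before, and \emph{old} otherwise. We charge a factor $\sigma^2$ to each new step. A new step is \emph{stale} if every element it inserts lies in $S_0$ or in the set of an earlier step. An old step is \emph{cheap} if it removes an element that lies in $C_\alpha$ for at most $4k/\delta$ of the labels $\alpha$ used so far. Given the past, the weighted number of choices is at most
\[
v\ \text{(new)},\qquad m\sigma^2\tbinom\ell r\tbinom{\ell+kt}r=o(v)\ \text{(stale)},\qquad
s\ \text{(old)},\qquad 4k\ell/\delta=o(t)\ \text{(cheap)}.
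\]
Note that $v^st^{2t-s}\le(2vt)^t$. Summing over the $4^t$ patterns of new and old steps, the walks with $s\le\delta t$ have total weight at most $N(8\delta vt)^t$.

We claim that a walk with $s>\delta t$ has at least $\delta t/(4r)$ steps that are stale or cheap. Suppose fewer than $s/2$ steps are stale. Then the walk inserts at least $\delta t/2$ distinct elements from outside $S_0$. At most $\delta t/4$ elements lie in the sets of more than $4k/\delta$ labels of the walk, and we discard these. Take one of the remaining inserted elements, and consider the last step whose set contains it. That step removes the element, since the walk returns to $S_0$. The step is also old, since its label occurs at least twice and never occurs later. So it is cheap. Each step removes $r$ elements, and the claim follows.

By the claim, the walks with $s>\delta t$ have total weight at most $N\,16^t\,o(1)^{\delta t/(4r)}(2vt)^t$. Thus $\E\Tr M^{2t}\le(9e\delta vt)^t$ for large $n$. By Markov's inequality $\|M\|^2\le9e^2\delta vt$ whp, and $\delta$ was arbitrary.
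\end{proof}

The diagonal of $A$ is $V(S)=\sum_{C\text{ active at }S}\xi_C$.

\begin{lemma}\label{lem:diag}
Let $\ell=o(n)$, and let $\gamma,\theta$ be as in Lemma~\ref{lem:theta}. For $0\le i\le\ell$ put
\[
\cB_i=\{S:\ V(S)>d\,(\varphi(\theta)\,i/\ell+\gamma u)\}.
\]
Whp, for all $i$ and all $i$-sets $U$, the fraction $\pi_U$ of $\ell$-sets $S\supseteq U$ that lie in $\cB_i$ is at most $e^{-\omega(\ell)}$.
\end{lemma}
\begin{proof}
Let $m$ be a large constant. Given the weights, $\pi_U^m$ is the probability that $m$ independent uniform $\ell$-sets $S_1,\dots,S_m\supseteq U$ all lie in $\cB_i$. Let $O_j$ be the set of elements of $S_j\setminus U$ that lie in another $S_{j'}$. Call the tuple \emph{spread} if $|O_j|\le\ell/m$ for all $j$. Revealing the elements of $S_j\setminus U$ one at a time shows that a tuple fails to be spread with probability at most $m2^\ell(2mq)^{\ell/m}=e^{-\omega(\ell)}$.

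Fix a spread tuple, and let $n_C$ be the number of $j$ for which $C$ is active at $S_j$. Suppose $C$ is active at $S_j$ and $n_C\ge2$. Then either $C\setminus S_j$ meets another $S_{j'}$, or $C\cap S_j\subseteq U\cup O_j$. Among the $d$ sets active at $S_j$, the first happens for at most a $2rmq$ fraction and the second for at most an $i/\ell+1/m$ fraction. We use $\psi(\theta n_C/m)\le\psi(\theta)n_C/m$ when $n_C\ge2$, and get
\[
\log\E\exp\Big(\frac\theta m\sum_jV(S_j)\Big)=\sum_C\psi\Big(\frac{\theta n_C}m\Big)
\le md\,\psi\Big(\frac\theta m\Big)+d\,\psi(\theta)\Big(\frac i\ell+\frac1m+2rmq\Big).
\]
Here $m\psi(\theta/m)\le\rho/(\gamma^2m)$ and $\psi(\theta)\le\theta\varphi(\theta)\le2\rho/\gamma$. So for large $m$ and $n$, the right side is at most $d\psi(\theta)i/\ell+\gamma\rho d/4$. Recall that $\theta\varphi(\theta)=\rho+\psi(\theta)$ and $\theta u\ge\rho/2$. By Markov's inequality over the weights,
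\[
\Pr[S_1,\dots,S_m\in\cB_i]\le\exp\big(-\rho d\,(i/\ell+\gamma/4)\big)\le N^{-i/\ell-\gamma/4}.
\]
Average this over tuples, and sum over $i$ and $U$ using $\binom ni\le e^\ell N^{i/\ell}$. The contribution of the spread tuples to $\sum_{i,U}\pi_U^m$ has expectation at most $(\ell+1)e^\ell N^{-\gamma/4}$. Since $\log N=\omega(\ell)$, this contribution is whp at most $N^{-\gamma/8}=e^{-\omega(\ell)}$. For each $U$, add the probability of not being spread and take $m$-th roots.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Fix $0<\gamma<1$. Suppose first that $\ell=\Omega(n)$, so that $\rho d\gtrsim n\log n$ by \eqref{eq:Lambda}. We have $\sum L_C^2=2L\preceq4dI$. Fact~\ref{fact:bennett} with $R=2$, $v=4\sigma^2d$ and $\theta=\gamma\theta_0/100$ gives
\[
\Pr[\|A\|\ge\gamma ud]\le2Ne^{-\gamma^2\rho d/200}=o(1).
\]
This suffices because $\tau\ge0$.

Now let $\ell=o(n)$, and assume the conclusion of Lemma~\ref{lem:diag}. Then $\cB_0\supseteq\dots\supseteq\cB_\ell=\emptyset$, so pointwise $V\le\gamma ud+\varphi(\theta)\frac d\ell\sum_{i<\ell}\1_{\cB_i}$. Lemma~\ref{lem:sparse} and the identity $\sum_{i<\ell}\Pi_{>i}=\sum_jj\Pi_j$ give
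\[
\diag(V)\preceq(\gamma+o(1))ud\,I+\varphi(\theta)\sum_j\frac{dj}\ell\Pi_j
\preceq\tau L+(3\gamma+o(1))ud\,I .
\]
The last step uses Lemma~\ref{lem:eigs}, $\varphi(\theta)\le\tau+\gamma u$ and $L\preceq2dI$. Finally, $A=\diag(V)-\sum\xi_CK_C$, and by Lemma~\ref{lem:offdiag} the second term has norm $o(\sigma\sqrt{d\log N})=o(ud)$.
\end{proof}

\subsection{The Low Eigenspaces}

Let $1\le i,j\le i_1=o(\ell)$ with $|i-j|\le k$, and write $M_\ty=\sum_C\xi_CT_C^\ty$. By Lemma~\ref{lem:eigs}, $\lambda_i\asymp i\Delta q^{r-1}$ and $\rho\lambda_i\asymp i\Lambda$. All estimates below are uniform in $i$ and $j$.

\begin{lemma}\label{lem:higher}
If $\ty=(b,b',c)$ with $b,b'\ge2$, then $\beta_b\beta_{b'}\|M_\ty\|=o(u\lambda_i)$ with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
Put $y=i/\ell=o(1)$ and $R=2^k$. The matrix $T^\ty_C$ has norm at most $R$, and its row $U$ vanishes unless $|U\cap C|=b$. Hence
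\[
\beta_b^2\,\Big\|\sum_CT^\ty_C(T^\ty_C)^\top\Big\|\lesssim\beta_b^2\,i^bn^{k-b}\asymp\beta_b^2\,i\Delta(yq)^{b-1}\lesssim y\lambda_i .
\]
The same bound holds for the columns, with $b'$ in place of $b$. So Fact~\ref{fact:bennett} applies to $\beta_b\beta_{b'}M_\ty$ with $v=O(y\sigma^2\lambda_i)$. Fix $\gamma>0$, and take $z=\gamma u\lambda_i$ and $\theta=\theta_0\log(1/y)/(2R)$. The exponent is at most
\[
-\rho\lambda_i\Big(\frac{\gamma\log(1/y)}{2R}-O\big(y^{1/2}\log^2(1/y)\big)\Big)=-\Omega\big(i\Lambda\log(1/y)\big).
\]
By \eqref{eq:Lambda}, $\log(en/i)=\log(e/q)+\log(1/y)=o(\Lambda\log(1/y))$. The dimensions and $n^2$ are both at most $\exp(O(i\log(en/i)))$, so the lemma follows.
\end{proof}

When $b=1$ the row variance does not gain the factor $y$, so we count walks instead.

\begin{lemma}\label{lem:mixed}
If $\ty=(1,b',c)$ with $b'\ge2$, then $\|M_\ty\|\lesssim i\sigma\sqrt\Delta$ with probability $1-O(n^{-2})$. In that case $\beta_1\beta_{b'}\|M_\ty\|\lesssim u\lambda_i/\sqrt\Lambda=o(u\lambda_i)$.
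\end{lemma}
\begin{proof}
Put $x=i/n=o(1)$, $t=\lceil i\log(1/x)\rceil$ and $\Gamma=\sigma^2\Delta\ge\log n$. Then $\max(i,\log n)\le t\le2i\Gamma$. Expand $\E\Tr(M_\ty M_\ty^\top)^t$ over closed walks. They alternate between $t$ \emph{up} steps, whose hyperedge meets the current $i$-set in one element, and $t$ \emph{down} steps, whose hyperedge meets the current $j$-set in $b'\ge2$ elements. The current set and the hyperedge determine the next set up to $O(1)$ choices. As before, there are at most $t$ new steps, and each is charged $\sigma^2$.

An element is \emph{seen} if it lies in the initial set or in an earlier hyperedge. There are $O(t)$ seen elements, and they include the current set. A new step is \emph{tree-like} if its hyperedge contains exactly one seen element, and \emph{excess} otherwise. Every new down step is excess. Fix one of the at most $9^t$ patterns of tree-like, excess and old steps. Say it has $z$ excess steps, of which $z_1$ are down steps. Given the past, the weighted number of choices is
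\[
O(i\Gamma)\ \text{(tree-like)},\qquad O(i\Gamma t/n)\ \text{(excess)},\qquad
O(t)\ \text{(old up)},\qquad O(i+z)\ \text{(old down)}.
\]
The second bound holds because an excess hyperedge contains an element of the current set and another seen element. For the last bound, consider a tree-like hyperedge that meets the current $j$-set at least twice. One of these elements was first seen in that hyperedge, so there are at most $j=O(i)$ such hyperedges.

There are at most $t-z_1$ new up steps, and hence at least $z_1$ old up steps. Bound $z_1$ of the old up steps by $O(t)$ and the rest by $O(i\Gamma)$. For a given initial set, the pattern then has weight at most
\[
O(1)^t\,(i\Gamma)^t\,t^{z_1}\Big(\frac tn\Big)^z(i+z)^{t-z_1}
\le O(i^2\Gamma)^t\Big(\frac{t^2}{in}\Big)^z\Big(1+\frac zi\Big)^t .
\]
We have $t^2/(in)\le4x\log^2(1/x)\le x^{1/2}$ and $(1+z/i)^t\le4^te^{zt/(4i)}\le4^tx^{-z/2}$. There are $\binom ni\le e^{2t}$ initial sets, so $\E\Tr(M_\ty M_\ty^\top)^t\le O(i^2\Gamma)^t$. By Markov's inequality, $\|M_\ty\|\lesssim i\sqrt\Gamma$ except with probability $e^{-2t}\le n^{-2}$.
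\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Lemma~\ref{lem:mixed} also covers the types $(b,1,c)$ with $b\ge2$, by transposition. There are $O(n)$ triples $(i,j,\ty)$. So whp
\begin{equation}\label{eq:small}
\beta_b\beta_{b'}\|M_{(b,b',c)}\|=o(u\lambda_i)\qquad\text{whenever }(b,b')\ne(1,1).
\end{equation}
By Lemma~\ref{lem:local}, $\Pi_iA\Pi_j$ is isometric to the restriction of $\sum_\ty\kappa_\ty M_\ty$ to harmonic functions. If $i\ne j$, every type has $b\ne b'$, and \eqref{eq:small} proves the claim. If $i=j$, the types $(1,1,1)$ and $(1,1,0)$ remain.

For a symmetric $n\times n$ matrix $Y$, define a symmetric matrix $\widehat Y$ on $i$-sets by
\[
a^\top\widehat Ya=\sum_{|T|=i-1}\ \sum_{v,w\notin T}Y_{vw}\,a(T\cup\{v\})\,a(T\cup\{w\}).
\]
Then $Y\preceq\mu I$ implies $\widehat Y\preceq i\mu I$. Let $Y_1$ and $Y_0$ be the diagonal and off-diagonal parts of the matrix with entries $\sum_{C\ni v,w}\xi_C$. Comparing entries gives
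\[
\widehat{Y_1}=\sum_{b\ge1}b\,M_{(b,b,b)},\qquad \widehat{Y_0}=\sum_{b\ge1}M_{(b,b,b-1)} .
\]
Both $\kappa_{(1,1,1)}$ and $\kappa_{(1,1,0)}$ are $O(\beta_1^2)$, and $\beta_1\le\beta_b$. So by \eqref{eq:small}, the matrix $\sum_\ty\kappa_\ty M_\ty$ is within $o(u\lambda_i)$ in norm of
\[
\kappa_{(1,1,1)}\widehat{Y_1}+\kappa_{(1,1,0)}\widehat{Y_0}.
\]

Write $C=\{c_1<\dots<c_k\}$. For each pair of positions $s<s'$, assign the pair $\{c_s,c_{s'}\}$ to the label $C$. This writes $Y_0$ as a sum of $\binom k2$ matrices. Lemma~\ref{lem:offdiag} applies to each of them, with its $r$ and $\ell$ equal to $1$, $m=\binom{n-2}{k-2}$ and $v=(k-1)\sigma^2\Delta\ge\log n$. Hence $\|Y_0\|=o(\sigma\sqrt{\Delta\log n})=o(u\Delta)$ whp, and $\|\kappa_{(1,1,0)}\widehat{Y_0}\|=o(u\lambda_i)$.

Finally, take $\gamma,\theta$ as in Lemma~\ref{lem:theta}. By Chernoff's bound, some diagonal entry of $Y_1$ exceeds $\Delta(\varphi(\theta)+\gamma u)$ with probability at most $ne^{-\rho\Delta(1+\gamma/2)}\le n^{-\gamma/2}$. As $\gamma$ is arbitrary, $Y_1\preceq\Delta(\tau+o(u))I$ whp. Since $i\Delta\kappa_{(1,1,1)}=(1+o(1))\lambda_i$ and $\tau\le2u$, we get $\kappa_{(1,1,1)}\widehat{Y_1}\preceq(\tau+o(u))\lambda_iI$.
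\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

We treat the two kinds of degree together. Let $(s,a)=(1,1)$ if $\rho=\log n/\Delta$, and let $(s,a)=(\ell,r)$ otherwise. In the second case \eqref{eq:Lambda} gives $\log(e/q)\ge\Lambda\to\infty$. So in both cases $s=o(n)$. Put
\[
D=\binom sa\binom{n-s}{k-a},\qquad \cL=\rho D=\log\binom ns=(1+o(1))\,s\log(n/s)=\omega(s).
\]
For every $s$-set $S$, one of the test functions from the introduction has
\begin{equation}\label{eq:test}
\frac{f^\top Af}{f^\top Lf}=\frac1D\sum_{C:\,|C\cap S|=a}\xi_C .
\end{equation}
Fix $X\subseteq[n]$ of size $n'=\lceil n/\log^2(n/s)\rceil$. For $U\subseteq X$ let $\cA(U)=\{C:\ C\cap X\in\binom Ua\}$. Then $\cA(S)\cap\cA(T)=\cA(S\cap T)$. Also $|\cA(U)|\le D|U|/s$ when $|U|\le s$, and $|\cA(S)|=(1-o(1))D$ when $|S|=s$.

Both proofs below boost a weak second moment bound by concentration. This is Frieze's method for the independence number of a random graph~\cite{Fri}; see~\cite{KS} for hypergraphs.

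\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:eig}]
Take $\gamma,\theta$ as in Lemma~\ref{lem:theta}, and let $\delta=\gamma^3/30$. Below, $S$ and $T$ range over $\binom Xs$. Put
\[
Y(U)=\sum_{C\in\cA(U)}\xi_C,\qquad W_U=e^{\theta Y(U)-|\cA(U)|\psi(\theta)},\qquad Y^*=\max_SY(S).
\]
Let $G_S$ be the event that $\big|Y(U)-|\cA(U)|\psi'(\theta)\big|\le\delta uD$ for all $U\subseteq S$. Under the measure with density $W_S$, the weights in $\cA(S)$ are i.i.d.\ with mean $\psi'(\theta)$ and variance at most $e^{1/\gamma}\sigma^2$. By Bernstein's inequality and $u\le\sigma^2$, the event $G_S$ fails under this measure with probability at most $2^{s+1}e^{-\Omega(\cL)}=o(1)$. So the average $Z$ of $W_S\1_{G_S}$ over $S$ has $\E Z=1-o(1)$.

On $G_S$, Lemma~\ref{lem:theta} gives $\log W_U\le\cL(|U|/s+\delta/\gamma)$ for all $U\subseteq S$. Integrating out the weights in $\cA(T)\setminus\cA(S)$, we find
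\[
\E[W_SW_T\1_{G_S}]=\E[W_SW_{S\cap T}\1_{G_S}]\le e^{\delta\cL/\gamma}(en/s)^{|S\cap T|}.
\]
The fraction of pairs with $|S\cap T|=j$ is at most $\binom sj(s/n')^j$. Hence
\[
\E Z^2\le e^{\delta\cL/\gamma}(1+en/n')^s=e^{(\delta/\gamma+o(1))\cL}.
\]
If $Z>0$, then some $G_S$ holds, and so $Y^*\ge D(\tau-2\gamma u)$ for large $n$. By Cauchy--Schwarz this has probability at least $e^{-\gamma^2\cL/15}$.

On the other hand, $\E Y^*\le\inf_{x>0}(\cL+D\psi(x))/x=D\tau\le2\sigma^2D$. Fact~\ref{fact:tal}(i) with $v\le5\sigma^2D$ gives
\[
\Pr[\,|Y^*-\E Y^*|\ge\gamma uD\,]\le2e^{-\gamma^2\cL/13}.
\]
Comparing the two probabilities, $\E Y^*\ge D(\tau-3\gamma u)$. Therefore $Y^*\ge D(\tau-4\gamma u)$ whp.

Let $S$ attain $Y^*$. The terms of \eqref{eq:test} outside $\cA(S)$ have $|C\cap X|>a$, so their weights are independent of the choice of $S$. Their sum is centered, with variance at most $\sigma^2D=(uD)^2/\cL$, and is thus $o(uD)$ whp. So \eqref{eq:test} is at least $\tau-5\gamma u$ whp, and $\gamma$ was arbitrary.
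\end{proof}

\begin{proposition}\label{prop:disc}
Fix $0<\gamma<1$. If $H$ has density $p\le(1-\gamma)\rho$, then $K_H$ is disconnected whp.
\end{proposition}
\begin{proof}
We find an $s$-set that no hyperedge of $H$ meets in $a$ or more elements. For $(s,a)=(\ell,r)$ this is an isolated vertex of $K_H$. For $(s,a)=(1,1)$ it is an element $v$ such that $\1[v\in S]$ is constant on every component of $K_H$.

Call $U\subseteq X$ \emph{free} if $H\cap\cA(U)=\emptyset$. Let $s'=s$ if $s$ is bounded, and let $s'=\lceil(1+\delta)s\rceil$ if $s\to\infty$, where $\delta=\delta(\gamma,r)>0$ is small. For $|U|\le s'$ we have
\[
-\log\Pr[U\text{ free}]\le(1+o(1))(1+\delta)^a(1-\gamma)\cL\,\frac{|U|}{s'}\le(1-\gamma/2)\,|U|\log(n'/s').
\]
Also $\Pr[S,T\text{ free}]=\Pr[S\text{ free}]\Pr[T\text{ free}]/\Pr[S\cap T\text{ free}]$. So the number $Z$ of free $s'$-sets satisfies
\[
\frac{\E Z^2}{(\E Z)^2}\le\sum_j\binom{s'}j\Big(\frac{s'}{n'}\Big)^{\gamma j/2}=\big(1+(s'/n')^{\gamma/2}\big)^{s'}=e^{o(s)}.
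\]
Thus a free $s'$-set exists with probability at least $e^{-o(s)}$, which is $1-o(1)$ if $s$ is bounded.

If $s\to\infty$, group the sets $C\in\cA(X)$ into independent blocks according to $\max(C\cap X)$. Changing one block changes the largest size of a free set by at most $1$, and a free set is certified by the blocks of its own elements. By Fact~\ref{fact:tal}(ii), whp there is a free set of size between $(1+\delta/2)s$ and $s'$.

In either case, let $S'$ be the free set, chosen as a function of $H\cap\cA(X)$. A hyperedge of $H$ with $|C\cap S'|\ge a$ must have $|C\cap X|>a$, and such sets played no part in the choice of $S'$. The expected number of these hyperedges is $O(pDn'/n)=O(s/\log(n/s))=o(s)$. If $s$ is bounded, whp there are none. Otherwise whp there are $o(s)$, and deleting one element of $S'$ from each leaves at least $s$ elements. More precisely, we delete all of the at most $k$ elements that each such hyperedge has in $S'$, which still removes only $o(s)$ elements. Any $s$ of the remaining elements form the required set.
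\end{proof}

\begin{thebibliography}{GHKM23}\small
\bibitem[ALS19]{ALS} K. Ahn, K. Lee, C. Suh. Community recovery in hypergraphs. \emph{IEEE Trans. Inform. Theory}, 2019. arXiv:1709.03670.
\bibitem[AS16]{AS} N. Alon, J. Spencer. \emph{The Probabilistic Method}, 4th edition. Wiley, 2016.
\bibitem[Ban18]{Ban} A. S. Bandeira. Random Laplacian matrices and convex relaxations. \emph{Found. Comput. Math.}, 2018. arXiv:1504.03987.
\bibitem[BBKP26]{BBKP} A. Basu, J. Brakensiek, P. K. Kothari, A. Putterman. Quantum cut sparsifiers. arXiv:2606.09728.
\bibitem[Fil16]{Fil} Y. Filmus. An orthogonal basis for functions over a slice of the Boolean hypercube. \emph{Electron. J. Combin.}, 2016.
\bibitem[Fri90]{Fri} A. Frieze. On the independence number of random graphs. \emph{Discrete Math.}, 1990.
\bibitem[GHKM23]{GHKM} V. Guruswami, J.-T. Hsieh, P. K. Kothari, P. Manohar. Efficient algorithms for semirandom planted CSPs at the refutation threshold. FOCS 2023.
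\bibitem[Has20]{Has} M. B. Hastings. Classical and quantum algorithms for tensor principal component analysis. \emph{Quantum}, 2020.
\bibitem[HWX16]{HWX} B. Hajek, Y. Wu, J. Xu. Achieving exact cluster recovery threshold via semidefinite programming: extensions. \emph{IEEE Trans. Inform. Theory}, 2016.
\bibitem[Kot26]{Kot} P. K. Kothari. Kikuchi graphs of random hypergraphs are approximately Johnson. arXiv:2606.08597.
\bibitem[KR05]{KR} T. Klein, E. Rio. Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.}, 2005.
\bibitem[KS98]{KS} M. Krivelevich, B. Sudakov. The chromatic numbers of random hypergraphs. \emph{Random Structures Algorithms}, 1998.
\bibitem[KX26]{KX} P. K. Kothari, J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. SODA 2026.
\bibitem[Mao26]{Mao} S. Mao. Near optimal algorithms for noisy $k$-XOR under low-degree heuristic. arXiv:2604.10457.
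\bibitem[SH26]{SH} A. Schmidhuber, M. B. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.
\bibitem[Tro12]{Tro} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.
\bibitem[WEM19]{WEM} A. S. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. FOCS 2019.
\end{thebibliography}

\end{document}
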